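\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\p}{{\boldsymbol p}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\cc}{{\boldsymbol c}}
\newcommand{\dd}{{\boldsymbol d}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\et}{{\boldsymbol \eta}}
\newcommand{\zero}{{\boldsymbol 0}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rnp}{\mathbb R_+^n}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}

\title{Convex hulls of bounded monomials on polytopes}
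\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We study the convex hull of the graph of a monomial in $n$ variables
whose value is bounded and whose domain is an arbitrary polytope. When
all exponents are at least one, we describe the hull by disjunctions
over the faces of the polytope. When they are also rational, which
includes every polynomial monomial, we prove that the hull is
second-order cone representable. This was known for quadratic
constraints, and for monomials of higher degree only on special
domains. The condition on the exponents cannot be dropped. Exponents
between zero and one can require cones of arbitrarily large size, and
with exponents $\pm1$ every compact convex semialgebraic set is an
affine image of a face of such a hull.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $f(\x)=\prod_{i\in N}x_i^{a_i}$ be a monomial in the variables
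indexed by $N=\{1,\ldots,n\}$. Given a polytope $P\subset\Rnp$ and
bounds $0\le\ell\le u<+\infty$, the object of this article is the
convex hull of
\[
  F(P)=\{(\x,z)\in P\times[\ell,u]: z=f(\x)\}.
\]
Except in Section \ref{sec:below}, the exponents satisfy $a_i\ge1$. We
write $\beta$ for their sum.

Solvers for Mixed Integer Nonlinear Optimization (MINLO) assemble
their relaxations from sets of this kind. A polynomial constraint
becomes linear once each monomial is replaced by an auxiliary variable
$z$. Bound reduction confines $z$ to an interval, and the solver then
relaxes the equation that defines $z$ \cite{TS}. The best relaxation
that can be drawn from one monomial, its bounds, and the linear
constraints on its variables is $\conv(F(P))$.

Most of what is known concerns boxes. Without bounds on $z$, the hull
of a multilinear monomial is a polytope \cite{Rikun}. Its inequalities
are known for $n=2$ \cite{McCormick,AKF}, for $n=3$ \cite{MF}, and for
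every $n$ when at most one variable has a positive lower bound
\cite{LSS}. Bounds on $z$ make the hull nonpolyhedral \cite{BMN}.
Anstreicher, Burer, and Park \cite{ABP} describe it by second-order
cones in the bilinear case, and Nguyen, Richard, and Tawarmalani
\cite{NRT} treat other bivariate monomials.

\subsection{The case for general polytopes}

The linear constraints of a model, cutting planes, and branching on
linear forms all produce domains that are not boxes. Envelopes of
$x_1x_2$ on polygons are computed in \cite{Locatelli,GKKK}. Belotti
\cite{Belotti} studies bounded monomials with positive exponents on
the wedge $px_i\le x_j\le qx_i$, and obtains the upper envelope for
every $n$ and the convex hull for $n=2$. An extension to negative
exponents on the wedge is announced in \cite{GB}. Belotti points out
that one must choose between the wedge, where the hull is known, and
the usual variable bounds, where it is not.

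For degree two there is a general answer. Santana and Dey \cite{SD}
prove that the convex hull of one quadratic equation over any polytope
is second-order cone representable. Their proof uses a property of
quadrics, which either consist of convex pieces or are ruled by lines.
A monomial of higher degree, restricted to a face of $P$, may be
concave on only part of that face. The curvature of its graph
degenerates along the boundary of this part, so the representability
criteria of Helton and Nie \cite{HN} and Scheiderer \cite{Sch25},
which require strictly positive curvature, do not apply. Nor is there
a general reason for a conic formulation to exist, since some compact
convex semialgebraic sets have no semidefinite representation
\cite{Sch18}.

We describe $\conv(F(P))$ for every $n$, every polytope, and all real
exponents $a_i\ge1$ (Theorem \ref{thm:hull}). We then prove that it is
second-order cone representable whenever the exponents are rational
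(Theorem \ref{thm:soc}). In particular, the graph of any product of
affine functions over any polytope has such a hull (Corollary
\ref{cor:affine}). Theorems \ref{thm:fractional} and \ref{thm:mixed}
show that the conclusion fails for some fractional exponents and for
some exponents of mixed sign.

Two steps carry the proof. The first extends the concave part of $f$
on a face to a concave function that stays below $f$. The second
factors the slack between $f$ and its tangent planes at points where
the curvature degenerates. The second step builds on Scheiderer's
method for the nondegenerate case \cite{Sch25}.

\begin{defn}
Let $F^\le(P)$ and $F^\ge(P)$ be the sets of all $(\x,z)\in
P\times[\ell,u]$ with $z\le f(\x)$ and $z\ge f(\x)$, respectively. The
{\em upper envelope} is $E_U(P)=\conv(F^\le(P))$ and the {\em lower
envelope} is $E_L(P)=\conv(F^\ge(P))$.
\end{defn}

\begin{defn}
A set is {\em semidefinite representable} if it is an affine image of
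the solution set of finitely many linear matrix inequalities. It is
{\em second-order cone (SOC) representable} if these can be chosen of
order at most two.
\end{defn}

Intersections, affine images, and convex hulls of finite unions of
bounded sets preserve SOC representability. The set
$\{\x\in\Rnp:f(\x)\ge\xi\}$ is SOC representable for positive rational
exponents \cite{BTN}. So is every closed convex semialgebraic subset
of the plane \cite{Sch21}.

Section \ref{sec:slices} studies $f$ on an affine subspace, and
Section \ref{sec:hull} derives the two envelopes. Section
\ref{sec:slack} develops the factorization tools, which Section
\ref{sec:conic} applies to the convex hull. Section \ref{sec:below}
deals with exponents below one, and Section \ref{sec:conclusions}
lists open questions.

\section{Concavity of $f$ on an affine subspace}
\label{sec:slices}

Because $a_i\ge1$, the function $f$ is continuously differentiable on
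$\Rnp$. Denote its tangent at $\y$ by $T_\y(\x)=f(\y)+\nabla
f(\y)^\top(\x-\y)$. For a symmetric matrix $M$ we write
$M[\dd]=\dd^\top M\dd$, and $|\cdot|$ is the Euclidean norm.

We begin with $f$ on a line. The estimate on $\pi_3$ below is the
self-concordance of the logarithmic barrier \cite{NN}, in strict form.

\begin{lemma}
\label{lemma:line}
Let $\dd$ have at least two nonzero entries, and let $g(s)=f(\y+s\dd)$
on the interval where $\y+s\dd>\zero$. If $g''(s)=0$, then
$g'(s)g'''(s)<0$. Moreover, $\{s:g''(s)\le0\}$ is an interval.
\end{lemma}

\begin{proof}
Let $v_i=d_i/(y_i+sd_i)$ and $\pi_k=\sum_{i\in N}a_iv_i^k$. Then
$\pi_k'=-k\pi_{k+1}$, and
\begin{equation}
  \label{eq:derivs}
  g'=\pi_1g,\qquad g''=(\pi_1^2-\pi_2)g,\qquad
  g'''=(\pi_1^3-3\pi_1\pi_2+2\pi_3)g.
\end{equation}
Where $g''=0$ we have $\pi_1^2=\pi_2>0$ and $g'''=2(\pi_3-\pi_1^3)g$.
As two of the $v_i$ are nonzero, $v_i^2\le a_iv_i^2<\pi_2$ for every
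$i$. Hence $|\pi_3|\le\pi_2\max_i|v_i|<|\pi_1|^3$, which gives
$g'g'''<0$.

If $\{s:g''(s)\le0\}$ is not an interval, then $g''$ has zeros
$s_1<s_2$ and is positive between them. Thus $g'''(s_1)\ge0\ge
g'''(s_2)$, and the first claim gives $\pi_1(s_1)<0<\pi_1(s_2)$. This
is impossible, as $\pi_1$ is decreasing.
\end{proof}

\begin{defn}
An affine subspace $A\subseteq\R^n$ is a {\em slice} if it contains a
positive vector and $A_+=A\cap\Rnp$ is bounded. With $V$ the linear
subspace parallel to $A$, define
\[
  \Omega_A=\{\y\in A:\y>\zero,\ \nabla^2f(\y)[\dd]\le0\ \forall\dd\in V\},
  \qquad
  f_A(\x)=\inf_{\y\in\Omega_A}T_\y(\x).
\]
\end{defn}

Every nonzero $\dd\in V$ has entries of both signs, so Lemma
\ref{lemma:line} applies along every line in a slice.

By \eqref{eq:derivs}, $\Omega_A$ is the region where the Newton
decrement of $-\log f$ on $A$ is at most one. Equivalently, in the
inner product with weights $a_i$, the projection of the all-ones
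vector on $\{(d_i/y_i)_{i\in N}:\dd\in V\}$ has norm at most one. Let
$A=\{\x:B\x=\bb\}$ with $B$ of full row rank. Computing the
complementary projection gives
\[
  \Omega_A=\left\{\y\in A:\y>\zero,\
  \bb^\top\left(B\diag(y_i^2/a_i)B^\top\right)^{-1}\bb\ge\beta-1\right\}.
\]

\begin{prop}
\label{prop:extension}
For every slice $A$, the function $f_A$ is finite and concave on $A$,
and it
\begin{enumerate}[(a)]
  \item coincides with $f$ on $\Omega_A$;
  \item is a minorant of $f$ on $A_+$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\Omega_A$ contains the maximizer of $f$ on $A_+$, and $\nabla
f$ is bounded on $\Omega_A$. Hence $f_A$ is finite, concave, and
continuous.

\medskip\noindent{\bf (a)}
By Lemma \ref{lemma:line}, $f$ is concave on the segment between any
$\x,\y\in\Omega_A$. Therefore $T_\y(\x)\ge f(\x)=T_\x(\x)$.

\medskip\noindent{\bf (b)}
By continuity we may assume $\x>\zero$. All derivatives in this proof
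are taken within $A$. The function $h=\log f$ has a negative definite
Hessian and tends to $-\infty$ at the relative boundary of $A_+$. Let
$\cc=\nabla h(\x)$. For $\mu\in[0,1]$, let $\y(\mu)$ maximize
$h(\y)-\mu\cc^\top\y$. This central path is smooth, and it satisfies
$\nabla h(\y(\mu))=\mu\cc$, $\y(1)=\x$, and
$\y'=(\nabla^2h)^{-1}\cc$. Define
\[
  \rho(\mu)=-\cc^\top\y'(\mu)\ge0,\qquad \tau(\mu)=\mu f(\y(\mu)).
\]
Along the path,
\[
  \nabla f=\tau\cc,\qquad
  \nabla^2f=f\cdot(\mu^2\cc\cc^\top+\nabla^2h),\qquad
  \tau'=f\cdot(1-\mu^2\rho).
\]
The Hessian of $f$ is negative semidefinite if and only if
$\mu^2\rho\le1$. Thus $\y(\mu)\in\Omega_A$ if and only if
$\tau'(\mu)\ge0$.

Let $\mu_0$ maximize $\tau$ on $[0,1]$. Since $\tau(0)=0<\tau(1)$, we
have $\mu_0>0$, hence $\tau'(\mu_0)\ge0$ and $\y(\mu_0)\in\Omega_A$.
Finally,
\[
  f(\x)-T_{\y(\mu_0)}(\x)
  =\int_{\mu_0}^1\big(\tau(\mu_0)-\tau(\mu)\big)\rho(\mu)\,\mathrm d\mu\ge0.
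  \qedhere
\]
\end{proof}

\section{Lower and upper envelope over $P$}
\label{sec:hull}

Tawarmalani and Richard \cite[Theorem 1]{TR} show that, within a
convex set, the hull of the zeros of a continuous function is the
intersection of the hulls of the two sets where it is nonnegative and
nonpositive. In our case,
\begin{equation}
  \label{eq:split}
  \conv(F(P))=E_L(P)\cap E_U(P).
\end{equation}
Both envelopes are compact. As is customary \cite{TS,SD}, we locate
their extreme points face by face. Faces are nonempty and include $P$
itself.

\begin{prop}
\label{prop:extreme}
Let $\x$ lie in the relative interior of a face $G$ of $P$.
\begin{enumerate}[(a)]
  \item If $(\x,z)$ is an extreme point of $E_L(P)$, then $\dim G\le1$.
  \item If $(\x,z)$ is an extreme point of $E_U(P)$ and $\ell<z<u$,
    then $z=f(\x)$, the subspace $A=\aff(G)$ is a slice, and
    $\x\in\Omega_A$.
\end{enumerate}
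\end{prop}

\begin{proof}
{\bf (a)} The point belongs to $F^\ge(P)$. Suppose $\dim G\ge2$, and
choose $\dd\neq\zero$ parallel to $G$ with $\nabla f(\x)^\top\dd=0$.
If $f(\x)>0$, concavity of $\log f$ gives $f(\x\pm s\dd)\le f(\x)$ for
small $s$. If $f(\x)=0$, then $f$ vanishes on all of $G$, and the same
inequality holds. Thus $(\x\pm s\dd,z)\in F^\ge(P)$, a contradiction.

\medskip\noindent{\bf (b)}
The point belongs to $F^\le(P)$. If $z<f(\x)$ we can move $z$ in both
directions, so $z=f(\x)>0$ and $\x>\zero$.

If $A$ is not a slice, it is parallel to a nonzero $\dd\ge\zero$.
Then $\pi_1^2\ge\pi_2$ in \eqref{eq:derivs}, and $g(s)=f(\x+s\dd)$ is
convex. If $A$ is a slice and $\x\notin\Omega_A$, then $g$ is convex
near $0$ for some nonzero $\dd$ parallel to $A$. In either case, for
small $s>0$, the points $(\x+s\dd,g(s))$ and $(\x-s\dd,2z-g(s))$ lie
in $F^\le(P)$. Their midpoint is $(\x,z)$, a contradiction.
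\end{proof}

Let $\mathcal G$ be the set of faces of $P$ whose affine hull is a
slice. For $G\in\mathcal G$ and $\xi\in\{\ell,u\}$, define the compact
convex sets
\[
\begin{array}{l}
  R_G=\{(\x,z)\in G\times[\ell,u]: z\le f_{\aff(G)}(\x)\},\\[1mm]
  L_\xi=\{\x\in P:f(\x)\ge\xi\}\times\{\xi\}.
\end{array}
\]

\begin{thm}
\label{thm:hull}
For all real exponents $a_i\ge1$ and every polytope $P\subset\Rnp$,
\[
  \conv(F(P))=
  \conv\Big(\bigcup_{\dim G\le1}E_L(G)\Big)\cap
  \conv\Big(L_\ell\cup L_u\cup\bigcup_{G\in\mathcal G}R_G\Big).
\]
The two sets on the right are $E_L(P)$ and $E_U(P)$, respectively.
\end{thm}

\begin{proof}
The first set is $E_L(P)$ by Proposition \ref{prop:extreme}(a). The
sets $L_\ell$ and $L_u$ lie in $F^\le(P)$, and so does each $R_G$ by
Proposition \ref{prop:extension}(b). Together they contain all extreme
points of $E_U(P)$, by Propositions \ref{prop:extreme}(b) and
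\ref{prop:extension}(a). Now apply \eqref{eq:split}.
\end{proof}

The sets $E_L(G)$ in the theorem are planar, and by Lemma
\ref{lemma:line} the function $f$ has at most two inflection points on
an edge. No face of positive dimension of a box or of a cone spans a
slice. This is why the functions $f_A$ do not appear in earlier work
on those domains.

As an illustration, we make the facet terms explicit for
$f=x_1x_2x_3$. Up to scaling of the variables, the only
two-dimensional slice is $x_1+x_2+x_3=3$. Parametrize it by
$\zeta\in\mathbb C$, with $x_j=1+2\re(e^{2\pi\mathrm ij/3}\zeta)$.
Then $f=1-3|\zeta|^2+2\re\zeta^3$, and $\cl\Omega_A$ is the disc
$|\zeta|\le\frac12$ inscribed in the triangle $A_+$. Let $Q$ be the
set of $(\zeta,z)$ for which some $r\in\R$ and $m_2,m_3\in\mathbb C$
satisfy
\[
\begin{array}{l}
  z\le1-3r+2\re m_3,\\[1mm]
  |m_2-\zeta^2|\le r-|\zeta|^2,\\[1mm]
  2\re(m_3v^2+2m_2vw+\zeta w^2)\le r|v|^2+2\re(\zeta v\bar w)+|w|^2
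  \quad\forall v,w\in\mathbb C.
\end{array}
\]
The last two lines are real linear matrix inequalities of orders $3$
and $4$. Taking $r=|\zeta|^2$ and $m_j=\zeta^j$ shows that $Q$
contains the graph of $f$ over the disc. Conversely, let
$(\zeta,z)\in Q$ and $|y|\le\frac12$, and put
\[
  \sigma=r-2\re(\zeta\bar y)+|y|^2,\quad
  \delta_2=m_2-2\zeta y+y^2,\quad
  \delta_3=m_3-2m_2y+\zeta y^2.
\]
The two matrix inequalities give $|\delta_2|\le\sigma$ and
$2\re\delta_3\le\sigma$, hence
$T_y(\zeta)-z\ge3\sigma-2\re(\delta_3+2y\delta_2)\ge0$. So $z\le f_A$
on $Q$, and $Q\cap(G\times[\ell,u])$ can replace $R_G$ in Theorem
\ref{thm:hull}. A trilinear term thus needs at most two small matrix
inequalities per facet.

\section{Factorization of slack functions}
\label{sec:slack}

We now prepare for the conic representation in arbitrary degree.

\begin{defn}
A function $k:X\times Y\to\R$ is {\em polyhedral} if it is a finite
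sum of products $g(\x)h(\y)$ with $g,h\ge0$. It is {\em conic} if it
is a finite sum of terms $\tr(B(\x)C(\y))$, where $B$ and $C$ take
values in the positive semidefinite matrices of order two. No
regularity is required of $g$, $h$, $B$, or $C$.
\end{defn}

Polyhedral functions are conic, and so is $(g(\x)-g(\y))^2$ for every
$g$. Sums of conic functions are conic, as is the product of a conic
and a polyhedral function. We say that $k$ is conic on $X\times Y$
{\em near} a point if it is conic on $(X\cap U)\times(Y\cap\tilde U)$
for some neighborhood $U\times\tilde U$ of that point.

Part (a) of the next lemma is one direction of the factorization
theorem of Gouveia, Parrilo, and Thomas \cite{GPT}. Part (c)
corresponds to \cite[Proposition 3.5]{Sch21}.

\begin{lemma}
\label{lemma:basic}
\begin{enumerate}[(a)]
  \item Let $k(\x,\y)$ be affine in $\x\in\R^m$ and conic on $X\times
    Y$. Then some SOC representable set $Q$ satisfies $X\subseteq
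    Q\subseteq\{\x:k(\x,\y)\ge0\ \forall\y\in Y\}$.
  \item Let $X$ and $Y$ be bounded subsets of Euclidean spaces. If $k$
    is conic on $X\times Y$ near every point of $\cl X\times\cl Y$,
    then it is conic on $X\times Y$.
  \item A finite sum of products $g(\x)h(\y)$ of continuous functions
    is polyhedral near every point where it is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (a)} Write $k=\sum_j\tr(B_j(\x)C_j(\y))$ on $X\times Y$. Let $Q$
be the set of $\x$ for which there are matrices $Z_j\succeq0$ with
$k(\x,\y)=\sum_j\tr(Z_jC_j(\y))$ for all $\y\in Y$. These equations
are affine in $\x$ and the $Z_j$, so finitely many of them suffice.
Both inclusions are immediate.

\medskip\noindent{\bf (b)}
Take a finite cover by neighborhoods $U_j\times\tilde U_j$. Partition
$X$ according to which $U_j$ contain a point, and partition $Y$ in the
same way. The product of two parts lies in some $U_j\times\tilde U_j$,
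so $k$ is conic on it. Multiply each representation by the indicator
functions of the two parts, and add.

\medskip\noindent{\bf (c)}
Write the function as $r\epsilon^2+\sum_{j=1}^rg_j(\x)h_j(\y)$, where
$\epsilon>0$ and one factor of each product vanishes at the given
point. After moving a constant between the two factors and shrinking
the neighborhood, $|g_j|,|h_j|\le\epsilon$. Now use
$2(\epsilon^2+g_jh_j)=(\epsilon+g_j)(\epsilon+h_j)+(\epsilon-g_j)(\epsilon-h_j)$.
\end{proof}

The slack between a function and its tangents vanishes for $\x=\y$,
where part (c) is of no help. To work near the diagonal we use the
algebraic setting of \cite{Sch25}.

A {\em Nash} function is an analytic function with a semialgebraic
graph. Nash germs are closed under differentiation, composition,
rational powers of positive germs, the implicit function theorem, and
any division that has an analytic quotient \cite[Chapter 8]{BCR}. Fix
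$\p\in\R^m$. Let $\mathcal B$ be the ring of germs at $(\p,\p)$ of
finite sums of products $g(\x)h(\y)$ of Nash functions, and write
$\Delta g=g(\x)-g(\y)$. For a subvector $\w$ of the coordinates, let
$I_\w$ be the ideal of $\mathcal B$ generated by all $\Delta g$ with
$g$ a Nash function of $\w$ alone. Write $I$ when $\w$ consists of all
coordinates.

By the Artin--Mazur theorem \cite[Chapter 8]{BCR}, any finite family
of Nash germs of $\w$ is part of a vector $\xi(\w)$ that solves a
polynomial system $\Phi(\w,\xi)=\zero$ with $\partial\Phi/\partial\xi$
square and invertible at $\p$. Expanding the polynomial $\Phi$ around
its argument at $\y$ gives
\begin{equation}
  \label{eq:taylor}
  \Delta\xi\equiv\frac{\partial\xi}{\partial\w}(\y)\,\Delta\w
  \pmod{\langle\Delta\w,\Delta\xi\rangle^2},
\end{equation}
where the brackets denote the ideal generated by the entries.

It follows that every $k\in\mathcal B$ is congruent to
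$k(\y,\y)+\nabla_\x k(\y,\y)^\top\Delta\x$ modulo $I^2$. Hence $k\in
I^2$ if and only if $k$ and $\nabla_\x k$ vanish on the diagonal. For
such $k$, let $H_k(\y)=\nabla^2_{\x\x}k(\y,\y)$. Applying
\eqref{eq:taylor} to both factors of each product $\Delta g\,\Delta h$
gives
\begin{equation}
  \label{eq:hessian}
  k\equiv\tfrac12H_k(\y)[\Delta\x]\pmod{I^3}.
\end{equation}
A Nash change of coordinates preserves $\mathcal B$ and $I$, and it
transforms $H_k$ as a quadratic form.

The following lemma is a version with parameters of the key step in
\cite{Sch25}.

\begin{lemma}
\label{lemma:definite}
If $k\in I_\w^2$ and the $\w$-block of $H_k(\p)$ is positive definite,
then $k$ is conic near $(\p,\p)$.
\end{lemma}

\begin{proof}
We can write $k=C[\Delta\zeta]$, where $\zeta=(\w,\xi)$ is as in
\eqref{eq:taylor} and $C$ is a symmetric matrix over $\mathcal B$.
Subtracting linear functions of $\w$ from $\xi$, we may assume that
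$\partial\xi/\partial\w$ vanishes at $\p$. Then the $\w$-block of
$C(\p,\p)$ is half that of $H_k(\p)$. Also, \eqref{eq:taylor} gives
$\Delta\xi=M\Delta\zeta$ for a matrix $M$ over $\mathcal B$ that
vanishes at $(\p,\p)$.

Adding a large multiple of the zero function
$|\Delta\xi|^2-|M\Delta\zeta|^2$ makes $C(\p,\p)$ positive definite.
After a linear change of $\zeta$, it is the identity matrix. With $r$
the length of $\zeta$,
\[
  k=\sum_i\Big(C_{ii}-\frac{r-1}r\Big)(\Delta\zeta_i)^2+
  \sum_{i<j}\sum_\pm\Big(\frac1{2r}\pm\frac{C_{ij}}2\Big)
  \big(\Delta(\zeta_i\pm\zeta_j)\big)^2.
\]
All coefficients are positive at $(\p,\p)$, so they are polyhedral
near that point by Lemma \ref{lemma:basic}(c).
\end{proof}

Next we let the Hessian degenerate. The function $k$ then takes
negative values near $(\p,\p)$, and the factorization must use the
fact that both arguments lie where the Hessian is positive
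semidefinite.

\begin{prop}
\label{prop:fold}
Let $k\in I^2$ and $\Omega=\{\x:H_k(\x)\succeq0\}$. Suppose that
$H_k(\p)\succeq0$ has a one-dimensional kernel, spanned by a unit
vector $\dd$, and that
\begin{equation}
  \label{eq:fold}
  k(\p+s\dd,\p+\tilde s\dd)=(s-\tilde s)^2(\kappa_1s+\kappa_2\tilde s)
  +O(s^4+\tilde s^4)
\end{equation}
with $\kappa_1,\kappa_2>0$. Then $k$ is conic on $\Omega\times\Omega$
near $(\p,\p)$.
\end{prop}

\begin{proof}
Near $\p$, the smallest eigenvalue $\theta(\x)$ of $H_k(\x)$ is
simple. Hence it is Nash, and it has a Nash unit eigenvector $\dd(\x)$
with $\dd(\p)=\dd$. By \eqref{eq:fold},
$H_k(\p+s\dd)[\dd]=2(\kappa_1+\kappa_2)s+O(s^2)$, so $\theta$ has a
positive derivative along $\dd$. Thus $\{\theta=0\}$ is a Nash
hypersurface transversal to $\dd$. Parametrize it by $\sigma(\w)$ with
$\sigma(\zero)=\p$, and introduce coordinates $(\w,s)$ through
\[
  \x=\sigma(\w)+s\,\dd(\sigma(\w)).
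\]
In these coordinates $\Omega=\{s\ge0\}$, and the line in
\eqref{eq:fold} is the $s$-axis. The row and column of $H_k$ indexed
by $s$ vanish for $s=0$, so they are divisible by $s$.

Let $s$ and $\tilde s$ be the last coordinates of $\x$ and $\y$, and
let $J=\langle s,\tilde s\rangle$. Every Nash germ can be written as
$g(\w,0)+sg_1(\w,s)$, hence $I\subseteq I_\w+J$. Using this twice,
\[
  I^3\subseteq I^2I_\w+JI^2\subseteq I_\w^2+JI^2.
\]
By the divisibility just noted, the quadratic form in
\eqref{eq:hessian} also lies in $I_\w^2+JI^2$. Therefore
\[
  k=k_0+sk_1+\tilde sk_2,\qquad k_0\in I_\w^2,\quad k_1,k_2\in I^2.
\]
The last two terms vanish to third order at $(\p,\p)$. So $H_{k_0}(\p)
=H_k(\p)$, and the $\w$-block of this matrix is positive definite.
When $\x$ and $\y$ are on the $s$-axis, $k_0$ vanishes. Comparing with
\eqref{eq:fold} shows that the $(s,s)$ entry of $H_{k_j}(\p)$ is
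$2\kappa_j>0$ for $j=1,2$.

Add $K|\Delta\w|^2$ to $k_1$ and to $k_2$, and subtract $K(s+\tilde
s)|\Delta\w|^2$ from $k_0$. This changes neither $k$ nor
$H_{k_0}(\p)$, and for large $K$ it makes $H_{k_1}(\p)$ and
$H_{k_2}(\p)$ positive definite. By Lemma \ref{lemma:definite}, all
three functions are now conic near $(\p,\p)$. Since $s,\tilde s\ge0$
on $\Omega\times\Omega$, the claim follows.
\end{proof}

Our main example is the {\em slack function} of a Nash function
$\phi$,
\[
  D_\phi(\x,\y)=\phi(\x)-\phi(\y)-\nabla\phi(\y)^\top(\x-\y).
\]
It lies in $I^2$, and $H_{D_\phi}=\nabla^2\phi$. Suppose that
$\nabla^2\phi(\p)\dd=\zero$ and that the third derivative $\kappa$ of
$\phi$ along $\dd$ is nonzero. Reversing $\dd$ if needed, $\kappa>0$.
Then $D_\phi$ satisfies \eqref{eq:fold} with $\kappa_1=\kappa/6$ and
$\kappa_2=\kappa/3$.

\section{Conic representation of the convex hull}
\label{sec:conic}

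In this section the exponents are rational. Fix $G\in\mathcal G$ of
dimension $m\ge2$, let $A=\aff(G)$, and regard $f$ as a function on
$A\cong\R^m$. Let
\[
  D(\x,\y)=D_{-f}(\x,\y)=T_\y(\x)-f(\x).
\]
Denote by $X_G$ the set of $\x$ in the relative interior of $G$ such
that $\ell<f(\x)<u$ and $(\x,f(\x))$ is an extreme point of $E_U(P)$.
By Proposition \ref{prop:extreme}(b), $X_G\subseteq\Omega_A$.

The closure of $\Omega_A$ may touch the boundary of the orthant, as it
does for $x_1x_2x_3$. We call a point of $\cl\Omega_A$ with a zero
coordinate a {\em contact point}. The next three lemmas deal with
these points. Lemmas \ref{lemma:cubic} and \ref{lemma:quadratic} are
needed only when $\ell=0$ and some exponent equals one.

\begin{lemma}
\label{lemma:contact}
A contact point $\p$ has exactly one zero coordinate $p_i$. Its
exponent is $a_i=1$, and no other contact point has $x_i=0$. In affine
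coordinates $(t,\w)$ on $A$, centered at $\p$ and with $t=x_i$,
\begin{equation}
  \label{eq:contact}
  f=t\,h,\qquad h=h(\zero)-ct-q(t,\w).
\end{equation}
Here $c\ge0$, and $q$ is Nash with $q(\zero)=0$ and $\nabla
q(\zero)=\zero$. The block $\nabla^2_{\w\w}q(\zero)$ is positive
definite. If $c=0$, so is $\nabla^2q(\zero)$.
\end{lemma}

\begin{proof}
Let $\y\to\p$ in $\Omega_A$ and take $\dd=\y-\p$. The ratio $d_j/y_j$
equals $1$ if $p_j=0$, and it tends to $0$ otherwise. By
\eqref{eq:derivs}, the sum $\beta_0$ of the exponents of the zero
coordinates satisfies $\beta_0^2\le\beta_0$. Hence there is one such
coordinate, with exponent one. So $f=th$, where $h=\prod_{j\ne
i}x_j^{a_j}$ is Nash and positive near $\p$.

The Hessian of $f$ at $\p$ is the form $\dd\mapsto2d_t\,\nabla
h(\zero)^\top\dd$, where $d_t$ is the $t$-component of $\dd$. It is
negative semidefinite by continuity, which forces $\nabla
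h(\zero)=(-c,\zero)$ with $c\ge0$. This gives \eqref{eq:contact}.

The Hessian of $\log h$ on $A$ is negative definite, since no
direction of $A$ has a single nonzero entry. Thus $\log h$ has at most
one critical point on $A\cap\{x_i=0,\ x_j>0\ \forall j\ne i\}$, which
proves uniqueness. The claims on $q$ follow from
\[
  \nabla^2q(\zero)[\dd]=-h(\zero)\,\nabla^2(\log h)(\zero)[\dd]-c^2d_t^2/h(\zero).
  \qedhere
\]
\end{proof}

If $c=0$, the whole Hessian of $f$ vanishes at the contact point. We
reduce this case to the previous section by dividing out the scale
$t$.

\begin{lemma}
\label{lemma:cubic}
Let $q(t,\w)$ be Nash near the origin, with $q(\zero)=0$, $\nabla
q(\zero)=\zero$, and $\nabla^2q(\zero)\succ0$. Let $\phi=tq$ and
$\Omega=\{(t,\w):t>0,\ \nabla^2\phi\succeq0\}$. Then $D_\phi$ is conic
on $\Omega\times\Omega$ near $(\zero,\zero)$.
\end{lemma}

\begin{proof}
After scaling $q$ and making a linear change of coordinates that fixes
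$t$, we have $q=t^2+|\w|^2+O(|\x|^3)$, where $\x=(t,\w)$. If
$|\w|>4t>0$ and $\vv=(-|\w|,\w)$, then
\[
  \nabla^2\phi(\x)[\vv]=8t|\w|^2-4|\w|^3+O(|\w|^4),
\]
which is negative near the origin. We may therefore use coordinates
$(t,\et)$, with $\w=t\et$ and $|\et|\le4$. All functions introduced
below are Nash in a neighborhood of $\{0\}\times\{|\et|\le4\}$. A
tilde denotes evaluation at $\y$.

\medskip\noindent{\em Step 1: splitting the slack.}
We have $\phi=t^3\psi$ and $\nabla\phi=t^2\nu$, where the gradient is
taken in the original coordinates and
\[
  \psi(0,\et)=1+|\et|^2,\qquad \nu(0,\et)=(3+|\et|^2,2\et).
\]
Define
\[
  \gamma=(\psi+\tfrac t2\partial_t\psi)^{1/3},\qquad
  g=t\gamma,\qquad \alpha=\psi/\gamma^3=1-t\alpha_1.
\]
Then $\phi=\alpha g^3$ and $\x^\top\nabla\phi-\phi=2g^3$. Hence
\[
  D_\phi=\alpha g^3+2\tilde g^3-t\tilde t^2\,\tilde\nu^\top(1,\et)
  =\alpha(g-\tilde g)^2(g+2\tilde g)+t\tilde t^2k_0,
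\]
where $k_0=2\alpha_1\tilde t\tilde\gamma^3+3\alpha\gamma\tilde\gamma^2
-\tilde\nu^\top(1,\et)$. For a constant $K>0$ to be chosen, put
\[
  k=k_0+K(g-\tilde g)^2,\qquad
  b=t(\alpha\gamma-K\tilde t^2)+2\alpha\tilde g,
\]
so that
\begin{equation}
  \label{eq:blowup}
  D_\phi=b\,(g-\tilde g)^2+t\tilde t^2k.
\end{equation}
For small $t,\tilde t\ge0$ we have $\alpha\gamma\ge\frac12\ge K\tilde
t^2$, and $b$ is polyhedral. It remains to show that $k$ is conic on
$\Omega\times\Omega$ for small $t,\tilde t$.

\medskip\noindent{\em Step 2: the Hessian of $k$.}
By \eqref{eq:blowup}, $k$ vanishes to second order on the diagonal for
$t>0$, and by analyticity on the whole diagonal. Thus $k\in I^2$ at
every point $(0,\et)$. For $t>0$ we have, as quadratic forms,
\[
  \nabla^2\phi=2b\,(\mathrm dg)^2+t^3H_k.
\]
The vector $t\partial_t$, taken at fixed $\et$, is the position vector
$\x$, and $\nabla^2\phi\,\x=\nabla(2g^3)$. So $\partial_t$ is
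orthogonal to $\ker\mathrm dg$ with respect to $\nabla^2\phi$, and
hence with respect to $H_k$. By continuity, the latter also holds at
$t=0$.

Since $\partial_tg>0$ for small $t$, the vector $\partial_t$ is
transversal to $\ker\mathrm dg$, and we can fix $K$ so that
$H_k[\partial_t]>0$ for all small $t$. On $\ker\mathrm dg$ we have
$t^3H_k=\nabla^2\phi$. Therefore $H_k\succeq0$ on $\Omega$ for small
$t$.

\medskip\noindent{\em Step 3: the limit $t=0$.}
Let $\gamma_0(\et)=(1+|\et|^2)^{1/3}$. For $t=\tilde t=0$,
\[
  k=3\gamma_0\tilde\gamma_0^2-3-|\tilde\et|^2-2\tilde\et^\top\et
   =3\tilde\gamma_0^2\,D_{\gamma_0}(\et,\tilde\et).
\]
Also, $\ker\mathrm dg$ is the $\et$-space at $t=0$. So $H_k(0,\et)$ is
block diagonal, with one positive entry and the block
$3\gamma_0^2\nabla^2\gamma_0$. The eigenvalues of $\nabla^2\gamma_0$
orthogonal to $\et$ are positive, and the radial one is
\[
  \tfrac29(3-|\et|^2)(1+|\et|^2)^{-5/3}.
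\]
By Step 2, every limit point $(0,\et)$ of $\Omega$ therefore has
$|\et|^2\le3$. On this ball $\gamma_0$ is strictly convex.

Consider a pair $(0,\et),(0,\tilde\et)$ of such points. If
$\et\ne\tilde\et$, then $k$ is positive at the pair and Lemma
\ref{lemma:basic}(c) applies. If $\et=\tilde\et$ and $|\et|^2<3$,
Lemma \ref{lemma:definite} applies. If $\et=\tilde\et$ and
$|\et|^2=3$, the radial third derivative of $\gamma_0$ is nonzero, and
Proposition \ref{prop:fold} applies. In all cases $k$ is conic on
$\Omega\times\Omega$ near the pair. By compactness, the resulting
neighborhoods cover all pairs of points of
$\cl(\Omega\cap\{t\le\epsilon\})$ for some $\epsilon>0$. Lemma
\ref{lemma:basic}(b) completes the proof.
\end{proof}

If $c>0$, we show instead that the extreme points near $\p$ lie in a
polyhedral cone on which $f$ is concave.

\begin{lemma}
\label{lemma:quadratic}
Let $\p$ be a contact point with $c>0$. There are an open neighborhood
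$U$ of $\p$ and an SOC representable subset of $F^\le(G)$ that
contains $(\x,f(\x))$ for all $\x\in X_G\cap U$.
\end{lemma}

\begin{proof}
If $\ell>0$ or $\p\notin G$, then $X_G$ has no points near $\p$.
Assume that $\ell=0$ and $\p\in G$. We use the notation of
\eqref{eq:contact}, with $S=\nabla^2_{\w\w}q(\zero)\succ0$.

We first claim that $|\w|=O(t)$ for $\x=(t,\w)\in X_G$ near $\p$. The
set $E_U(G)$ has a supporting hyperplane in $A\times\R$ at
$(\x,f(\x))$. Near this point $F^\le(G)$ is the hypograph of $f$, so
the hyperplane is the graph of $T_\x$. Since $G\times\{0\}\subseteq
F^\le(G)$, we get $T_\x\ge0$ on $G$.

By Hoffman's error bound \cite{Hoffman}, the polytope
$G_0=G\cap\{t=0\}$ has a point $(0,\hat\w)$ with $|\hat\w-\w|=O(t)$.
If $\hat\w=\zero$, the claim holds. Otherwise let
$\vv=r\hat\w/|\hat\w|$, where $r>0$ is such that $G_0$ coincides with
its tangent cone at $\p$ in the closed ball of radius $r$. Then
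$(0,\vv)\in G_0$, and
\[
  0\le T_\x(0,\vv)/t=-t\,\partial_th+\nabla_\w h^\top(\vv-\w)
  =-\w^\top S\vv+O(t+|\w|^2).
\]
On the other hand, $\w^\top S\vv\ge r\lambda_{\min}(S)|\w|-O(t)$. This
proves the claim. Fix $M$ such that $\|\w\|_\infty\le Mt$ on $X_G$
near $\p$.

Now let $\phi=t(q+Kt^2)$. Then
$\nabla^2\phi(t,t\et)=tH(\et)+O(t^2)$, where the $\w$-block of
$H(\et)$ is $S$ and $K$ enters only through a summand $6K$ in the
$(t,t)$ entry. Choose $K$ so large that $H(\et)\succ0$ for
$\|\et\|_\infty\le M$ and that $q+Kt^2$ has a positive definite
Hessian at the origin. For small $\epsilon>0$ we then have
$\nabla^2\phi\succ0$ on
\[
  C=\{(t,\w):0<t\le\epsilon,\ \|\w\|_\infty\le Mt\}.
\]
By Lemma \ref{lemma:cubic}, $D_\phi$ is conic on $C\times C$ for small
$\epsilon$. Since $c>0$, so is
\[
  D=D_\phi+(t-\tilde t)^2(c-Kt-2K\tilde t).
\]
Apply Lemma \ref{lemma:basic}(a) to the function $T_\y(\x)-z$, with
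$(\x,z)$ on the graph of $f$ over $C$ and $\y\in C$. This gives an SOC
representable set $Q$ that contains this graph and satisfies $z\le
T_\y(\x)$ for all $\y\in C$. If $\x\in\cl C$, letting $\y\to\x$ yields
$z\le f(\x)$. Hence $Q\cap((G\cap\cl C)\times[\ell,u])$ is the
required set.
\end{proof}

\begin{thm}
\label{thm:soc}
For all rational exponents $a_i\ge1$, every polytope $P\subset\Rnp$,
and all bounds $0\le\ell\le u$, the sets $E_L(P)$, $E_U(P)$, and
$\conv(F(P))$ are SOC representable.
\end{thm}

\begin{proof}
For a face $G$ with $\dim G\le1$, the sets $E_L(G)$ and $E_U(G)$ are
compact, convex, semialgebraic, and planar, hence SOC representable
\cite{Sch21}. By Theorem \ref{thm:hull}, this settles $E_L(P)$. In
view of \eqref{eq:split}, it remains to cover the extreme points of
$E_U(P)$ by finitely many SOC representable subsets of $E_U(P)$. The
sets $L_\ell$ and $L_u$ are SOC representable. By Proposition
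\ref{prop:extreme}(b), we are left with the points $(\x,f(\x))$ with
$\x\in X_G$, for each $G\in\mathcal G$ of dimension at least two.

Fix such a face, with affine hull $A$. It has at most $n$ contact
points. Lemma \ref{lemma:quadratic} covers the points of $X_G$ in an
open neighborhood of each contact point with $c>0$. Let $X$ be the
rest of $X_G$. We show that $D$ is conic on $X\times\Omega_A$ near
every $(\p,\tilde\p)\in\cl X\times\cl\Omega_A$.

\medskip\noindent{\em Case 1: $\p\ne\tilde\p$.}
By Lemma \ref{lemma:line} and continuity, $f$ is concave on the
segment between the two points. By Lemma \ref{lemma:contact} they have
no common zero coordinate, so the open segment consists of positive
vectors. By Lemma \ref{lemma:line} again, $f$ is not affine on it.
Therefore $D(\p,\tilde\p)>0$, and Lemma \ref{lemma:basic}(c) applies.

\medskip\noindent{\em Case 2: $\p=\tilde\p\in\Omega_A$.}
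The matrix $H_D(\p)=-\nabla^2f(\p)$ is positive semidefinite. It is a
positive multiple of $-\nabla^2\log f-\nabla\log f\,\nabla\log
f^\top$, whose first term is positive definite. Hence its kernel has
dimension at most one. If the kernel is trivial, Lemma
\ref{lemma:definite} applies. Otherwise, by Lemma \ref{lemma:line},
the third derivative of $f$ along the kernel is nonzero, and
Proposition \ref{prop:fold} applies.

\medskip\noindent{\em Case 3: $\p=\tilde\p$ is a contact point.}
By the choice of $X$ we have $c=0$. Then $-f$ differs from $tq$ by a
linear function, and Lemma \ref{lemma:cubic} applies.

\medskip
By Lemma \ref{lemma:basic}(b), $D$ is conic on $X\times\Omega_A$.
Lemma \ref{lemma:basic}(a), applied to $T_\y(\x)-z$, now gives an SOC
representable set $Q$ that contains the graph of $f$ over $X$ and on
which $z\le f_A(\x)$. The set $Q\cap(G\times[\ell,u])$ still contains
this graph. It lies in $R_G$, and hence in $E_U(P)$ by Theorem
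\ref{thm:hull}.
\end{proof}

For integer exponents the sign restrictions can be removed.

\begin{corollary}
\label{cor:affine}
Let $\lambda_1,\ldots,\lambda_n$ be affine functions on $\R^m$, not
necessarily distinct. For every polytope $P\subset\R^m$ and all
$-\infty\le\ell\le u\le+\infty$, the convex hull of
\[
  \textstyle\{(\x,z):\x\in P,\ z=\prod_{i\in N}\lambda_i(\x),\ \ell\le z\le u\}
\]
is SOC representable.
\end{corollary}

\begin{proof}
Split $P$ according to the signs of the $\lambda_i$. The hull of a
finite union can be formed from the hulls of its parts. So, after
changing signs, we may assume that all $\lambda_i$ are nonnegative on
$P$ and that $0\le\ell\le u<+\infty$.

Let $\lambda=(\lambda_1,\ldots,\lambda_n)$. If $\lambda$ is not
injective on the affine hull of a face $G$, then no extreme point lies
over the relative interior of $G$. If it is injective, the part of the
set over $G$ is an affine image of $F(\lambda(G))$, with all exponents
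equal to one. Theorem \ref{thm:soc} applies to it.
\end{proof}

\section{Exponents below one}
\label{sec:below}

We now drop the assumption $a_i\ge1$. In both constructions below, $P$
lies in the interior of the orthant, and $[\ell,u]$ is any interval
that contains $f(P)$.

With fractional exponents Lemma \ref{lemma:line} fails, and $f$ can
touch one of its tangents along an entire curve. We combine this with
a theorem of Saunderson \cite[Theorem 1.4]{Saunderson}, which extends
results of Fawzi \cite{Fawzi} and Averkov \cite{Averkov}. Let $C$ be a
closed, pointed, full-dimensional convex cone with an infinite set $W$
of extreme rays. Suppose that for any $r$ rays of $W$, some linear
function is nonnegative on $C$, vanishes on these rays, and is
positive on the other rays of $W$. The theorem states that $C$ is not
a linear image of a linear section of $K_1\times\cdots\times K_s$, for
any closed convex cones $K_j$ whose chains of nonempty faces have at
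most $r+1$ members. Cones of dimension at most $r$ and positive
semidefinite cones of order at most $r$ are of this type, and so are
second-order cones if $r\ge2$.

\begin{thm}
\label{thm:fractional}
Let $r\ge2$ and $k=2r-1$. For $n=4k$ and $a_i=\frac1{2k}$, there is a
polytope $P$ such that $\conv(F(P))$ is not an affine image of an
affine section of any finite product of closed convex cones whose
chains of nonempty faces have at most $r+1$ members.
\end{thm}

\begin{proof}
Consider the curve
\[
  \Gamma(t)=\big(1,t,\sqrt{t^2+1},\sqrt{t^2+4},\ldots,\sqrt{t^2+k^2}\big)
  \in\R^{2r+1}.
\]
The square roots have distinct complex branch points, so the entries
of $\Gamma$ are linearly independent. As they are analytic, their
Wronskian is nonzero at some $t_0>0$. By Rolle's theorem, on a small
compact interval $J\subset(0,+\infty)$ around $t_0$, every nonzero
linear combination of them has at most $2r$ zeros, counted with
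multiplicity.

Given $r$ interior points of $J$, some nonzero combination has a
double zero at each of them. It has no further zeros, so up to sign it
is positive on the rest of $J$. Adding two such functions with only
one common zero shows that each interior point gives an extreme ray of
the cone $C$ generated by $\Gamma(J)$. Thus $C$ satisfies the
hypothesis of Saunderson's theorem.

Next, map $(t,c_1,\ldots,c_k)$ to the vector $\x\in\R^{4k}$ with
entries
\[
  t+c_j+j,\quad t+c_j-j,\quad c_j+j-t,\quad t+j-c_j\qquad(j=1,\ldots,k).
\]
This affine map is injective. For $t\in J$ and $c_j=\sqrt{t^2+j^2}$,
all entries are at least some $\delta>0$. Let $P$ be the image of the
polytope defined by $t\in J$ and $x_i\ge\delta$ for all $i$. Note that
$c_j>0$ on $P$. By Heron's identity for the triangle with sides $t$,
$j$, and $c_j$,
\[
  f(\x)=\prod_{j=1}^k\big(4j^2t^2-(c_j^2-t^2-j^2)^2\big)^{\frac1{2k}}
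  \le2(k!)^{\frac1k}\,t,
\]
with equality if and only if $c_j=\sqrt{t^2+j^2}$ for all $j$. Hence
the face of $\conv(F(P))$ on which $z=2(k!)^{1/k}t$ is affinely
isomorphic to $\conv(\Gamma(J))$.

A representation of $\conv(F(P))$ over a product of cones gives one of
this face, by adding a linear equation. As the face is bounded,
homogenizing gives a representation of $C$ with one more factor
$\R_+$. This contradicts Saunderson's theorem.
\end{proof}

For $r=2$, the hull of $(x_1\cdots x_{12})^{1/6}$ over a suitable
polytope is not SOC representable. For $r=3$, the hull of $(x_1\cdots
x_{20})^{1/10}$ over a suitable polytope has no formulation with
second-order cones, three-dimensional power cones, and exponential
cones.

Negative exponents can be removed by a reformulation $y_i=1/x_i$, at
the price of a weaker relaxation \cite{Belotti}. The next theorem
shows that, on general polytopes, no semidefinite formulation can
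always be exact.

\begin{thm}
\label{thm:mixed}
Every nonempty compact convex semialgebraic set $\Sigma$ is an affine
image of an exposed face of $\conv(F(P))$, for some polytope $P$ and
some monomial with exponents in $\{-1,1\}$. In particular, there is
such a hull that is not semidefinite representable.
\end{thm}

\begin{proof}
By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, $\Sigma$ is a
finite union of sets $\{\y:g_{jl}(\y)\ge0\ \forall l\}$ with
polynomials $g_{jl}$. Hence it is the projection of the set defined by
\[
  \textstyle\delta_j^2=\delta_j,\qquad\sum_j\delta_j=1,\qquad
  \delta_jg_{jl}(\y)\ge0.
\]
Introduce auxiliary variables for all products, and express products
through squares by $4st=(s+t)^2-(s-t)^2$. Then $\Sigma$ is the
projection of a compact set $Z$ defined by linear constraints and
finitely many equations $r_k'=r_k^2$. We may assume that every
coordinate of $\y$ occurs among the $r_k$, and that the linear
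constraints include a box.

Choose $R>0$ with $|r_k|\le R$ on $Z$, and set
\[
  v_k=\frac52+\frac{r_k}{2R},\qquad
  w_k=\frac{25}4+\frac{5r_k}{2R}+\frac{r_k'}{4R^2}.
\]
The $k$-th equation becomes $w_k=v_k^2$. Let $P_0\supseteq Z$ be the
polytope defined by the linear constraints together with $2\le v_k\le3$
and $4\le w_k\le9$. We use the identity
\[
  \frac{(v-1)(v+1)(w-v)(w+v)}{v\cdot v\cdot(w-1)(w-1)}
  =1-\frac{(w-v^2)^2}{v^2(w-1)^2}.
\]
For $(v,w)=(v_k,w_k)$, the eight factors on the left are affine and
positive on $P_0$. Collect them, for all $k$, in a vector $\x$, and
let $P$ be the image of $P_0$ under this affine map. Give the exponent
$1$ to the factors in the numerator and $-1$ to those in the
denominator.

Then $0<f\le1$ on $P$, and $f=1$ exactly on the image of $Z$. So the
face of $\conv(F(P))$ on which $z=1$ is the convex hull of that image.
Since $\y$ is an affine function of $\x$, this face maps onto
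$\Sigma$.

Exposed faces and affine images of semidefinite representable sets are
semidefinite representable. Some compact convex semialgebraic sets are
not \cite{Sch18}, which gives the last claim.
\end{proof}

Table \ref{tab:summary} collects our results.

\begin{table}[t]
  \centering
  \begin{tabular}{l|l|l}
    \hline
    Exponents & Convex hull over a polytope & Reference\\
    \hline
    real, $a_i\ge1$ & disjunctions over the faces & Theorem \ref{thm:hull}\\
    rational, $a_i\ge1$ & always SOC representable & Theorem \ref{thm:soc}\\
    positive integers & the same, with variables of any sign & Corollary \ref{cor:affine}\\
    \hline
    $0<a_i<1$ & may need arbitrarily large cones & Theorem \ref{thm:fractional}\\
    $a_i=\pm1$ & may have no semidefinite representation & Theorem \ref{thm:mixed}\\
    \hline
  \end{tabular}
  \caption{The convex hull of a bounded monomial, by range of exponents.}
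  \label{tab:summary}
\end{table}

\section{Concluding remarks and open questions}
\label{sec:conclusions}

A polynomial monomial, with bounds on its value and any bounded system
of linear constraints on its variables, has an exact convexification
by second-order cones. In this respect there is no need to choose
between variable bounds and wedges: a branch-and-bound node may carry
both, along with any cuts in the $\x$ variables. The underlying reason
is Lemma \ref{lemma:line}. With exponents of at least one, the
curvature of $f$ on a slice degenerates in at most one direction, and
only to first order.

Theorem \ref{thm:soc} is an existence result. Its proof uses a finite
cover and gives no bound on the number of cones, and the number of
faces in Theorem \ref{thm:hull} can be exponential in $n$. It would be
useful to have a formulation of $f_A$ whose size depends only on the
exponents, as we found for the trilinear term. Whether a few of the
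sets $R_G$ suffice to improve bounds in practice is a question for
computational tests.

We have allowed no constraint on $z$ other than its bounds. The
theorem of Santana and Dey permits arbitrary linear constraints in
$(\x,z)$, and we do not know whether Theorem \ref{thm:soc} does. Nor
have we treated unbounded polyhedra.

Finally, the gap between Theorems \ref{thm:soc} and
\ref{thm:fractional} suggests two questions:
\begin{itemize}
  \item for which rational $\alpha\in(\frac16,1)$ is the hull of
    $(x_1\cdots x_n)^\alpha$ SOC representable for every $n$ and every
    polytope?
  \item is the hull semidefinite representable whenever all exponents
    are positive and rational?
\end{itemize}

\end{document}
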